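# Near-Optimal Space Bounds for Support-Aware Histograms

Claude

*Autonomous unpublished manuscript*

## Abstract

A support-aware histogram summarizes a distribution over $[n]$ by a piecewise constant function, and is charged for $L_1$ error only on items of nonzero mass. Chen, Indyk and Wagner showed that two passes over a stream and $\tilde O(k/\epsilon^3)$ space suffice to come within $\epsilon$ of the best $k$-piece histogram, if the output may have $O(k/\epsilon)$ pieces. For one pass they gave an upper bound of $\tilde O(\sqrt n\,k/\epsilon^3)$ and a lower bound of $\Omega(\sqrt n)$.

We give a two-pass algorithm that uses $\tilde O(k/\epsilon^2)$ space and outputs only $k$ pieces. We also prove that any constant number of passes requires $\Omega(\min\{n,k/\epsilon^2\})$ space for this task. For one pass and $k\ge5$, we determine the entire trade-off between space and the number $K$ of output pieces: the space complexity is $\tilde\Theta\big(\min\{n,\sqrt{nk/\epsilon}+nk/(\epsilon K)\}\big)$. The algorithms support deletions, and the lower bounds use only insertions.

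## 1 Introduction

When a data set is too large to keep, its distribution is often replaced by a *histogram*: the domain $[n]$ is cut into a few intervals, and one number is stored for each. The usual error measure compares the histogram with the distribution $P=(p_1,\dots,p_n)$ at every point of the domain. This suits sparse data poorly, because the pieces must then also describe which items are absent.

Chen, Indyk and Wagner [CIW22] proposed instead the *support-aware $L_1$ error*
$$\operatorname{err}(f)=\sum_{i:\,p_i>0}|p_i-f(i)|.$$
Let $H_k$ be the set of histograms with at most $k$ pieces, and let $\mathrm{opt}_k=\min_{f\in H_k}\operatorname{err}(f)$. They showed that a streaming algorithm needs linear space even to decide whether $\mathrm{opt}_1=0$, so they studied additive guarantees. We call a histogram $f$, with any number of pieces, *$(k,\epsilon)$-optimal* if $\operatorname{err}(f)\le \mathrm{opt}_k+\epsilon$.

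Their main theorem finds a $(k,\epsilon)$-optimal histogram with $O(k/\epsilon)$ pieces, using two passes and $k\epsilon^{-3}\log^2 n\cdot\operatorname{polylog}(k,1/\epsilon)$ space. In one pass they use $\tilde O(\sqrt n\,k/\epsilon^3)$ space and as many pieces, and they show that the factor $\sqrt n$ is necessary. This leaves open whether the extra pieces are needed, and what the right dependence on $k$ and $\epsilon$ is. We know of no later improvement of these bounds.

### 1.1 Our results

The algorithms below work in the strict turnstile model. The lower bounds hold for insertion-only streams and every $\epsilon$ below an absolute constant.

- **Two passes and no extra pieces.** A $(k,\epsilon)$-optimal histogram *in $H_k$* can be found in two passes with $O(k\epsilon^{-2}\log^3(k/\epsilon)\log^2 n)$ bits (Theorem 4.1). Compared with [CIW22], this saves a factor $1/\epsilon$ in both the space and the number of pieces, with the same dependence on $n$.

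- **More passes do not help.** With $O(1)$ passes and $O(k)$ output pieces, $\Omega(\min\{n,k/\epsilon^2\})$ bits are necessary, for all $n$ and $k$ (Theorem 4.6). If $n\ge k/\epsilon^3$, the bound $\Omega(k/\epsilon^2)$ holds even when the number of pieces is limited only by the space.

- **The full one-pass trade-off.** For $5\le k\le K$, the one-pass space complexity with at most $K$ output pieces is
$$\tilde\Theta\Big(\min\Big\{n,\ \sqrt{\tfrac{nk}{\epsilon}}+\tfrac{nk}{\epsilon K}\Big\}\Big)$$
(Corollary 3.3). In particular, $\tilde O(\sqrt n\,k/\epsilon^3)$ improves to the optimal $\tilde O(\sqrt{nk/\epsilon})$, and $O(k/\epsilon)$ pieces require linear space.

Up to logarithmic factors, this settles the complexity of computing a $k$-piece histogram for every constant number of passes and all $k\ge 5$. We do not determine the one-pass complexity for $k\le4$. Nor do we determine the multi-pass complexity when $n<k/\epsilon^3$ and many extra pieces are allowed.

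### 1.2 Related work

Histograms with error measured on the whole domain are well studied, both on streams and from samples; see, e.g., [GGI+02, ADH+15]. Ta and Vu [TV26] study the choice of a regression split in a stream of explicitly labeled points. Our techniques are closest to the following works.

- [CIW22] is the source of three ideas used here: a first pass that cuts the domain into light intervals, a one-pass algorithm based on heavy hitters and uniform samples, and reductions from Indexing that interleave heavy and light items. Our two-pass algorithm adds a multiscale error estimator, whose accuracy rests on a structural property of optimal histograms.

- In statistical aggregation, combining candidates gives faster rates than selecting one, provided the loss is strongly convex [Aud07, LM09]. Midpoints of two candidates suffice [Men19, KRV22]. Bousquet and Zhivotovskiy [BZ21] obtain the same effect in classification when the learner can do slightly better than a random guess where the candidates disagree. Our one-pass algorithm follows this approach, and obtains the needed advantage from $L_1$ samples.

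- The multi-pass lower bound combines the correlation inequalities of Hadar, Liu, Polyanskiy and Shayevitz [HLPS19] with the direct-sum embedding of [BR11]. Encoding Hamming distance as a support size goes back to [IW03].

## 2 Preliminaries

**Setting.** The stream consists of $\operatorname{poly}(n)$ insertions and deletions of items of $[n]$, and no count ever becomes negative. The final counts are $m_i$. Their sum $m>0$ is maintained exactly, and $p_i=m_i/m$. We write $\Sigma$ for the support of $P$. For an interval $I$, let $P(I)=\sum_{i\in I}p_i$ and $N(I)=|\Sigma\cap I|$. Histograms take values in $[0,1]$, and we assume $k\le n$ and $\epsilon\le 1/2$. The zero histogram has error $1$, and every $f$ satisfies
$$\sum_{i\in\Sigma}f(i)\le 1+\operatorname{err}(f).\tag{1}$$

**Space.** Space is measured in bits, and $\tilde O,\tilde\Theta$ hide $\operatorname{polylog}(n)$ factors. Storing all counts takes $O(n\log n)$ bits and yields an optimal member of $H_k$. Each of our algorithms ends with an optimization over its stored data. This step can be done within the stated space by enumeration, or in polynomial time and more working memory by dynamic programming.

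In the lower bounds, an algorithm has $S\ge1$ bits of memory and free access to its random string. Its output is any function of that string and its final memory state.

**Sketching and sampling.** We use the following known tools. All the sketches take one pass and support deletions.

**Fact 2.1** (Count-Min [CM05]). *With $O(\delta^{-1}\log^2n)$ bits one obtains integers $\hat m_i$ such that, with probability $0.99$, $m_i\le\hat m_i\le m_i+\delta m$ for all $i$.*

**Fact 2.2** ($L_1$ sampling). *For every constant $c$, there are samplers that fail with probability at most $1/2$ and, conditioned on not failing, return each $i$ with probability*

*(a) $(1\pm\frac14)p_i\pm n^{-c}$, using $O(\log^2n)$ bits [JST11];*

*(b) $p_i\pm n^{-c}$, using $O(\log^2n\,(\log\log n)^2)$ bits [JW18].*

Nonzero masses are at least $1/\operatorname{poly}(n)$. So for large $c$, sampler (a) returns each $i$ with unconditional probability at least $p_i/4$.

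**Fact 2.3.** *(a) For a fixed interval $I$, one can compute $\bar N(I)\in[N(I),2N(I)]$ with probability $1-\delta$ using $O(\log^2n\log(1/\delta))$ bits [KNW10]. (b) A sketch of $O(b\log n)$ bits exactly recovers any count vector with at most $b$ nonzero entries (see [JST11]).*

**Fact 2.4** ([BR94]). *Let $\kappa\ge4$ be even, and let $X$ be a sum of $\kappa$-wise independent variables in $[0,1]$. For every $A>0$,*
$$\Pr[|X-\mathbb EX|> A]\le 8\Big(\frac{\kappa\,\mathbb EX+\kappa^2}{A^2}\Big)^{\kappa/2}.$$

## 3 One-Pass Algorithm

Fix an integer $K\ge k$. A Count-Min sketch provides an $O(K)$-sparse vector $a$ with $a_i\le p_i\le a_i+1/K$. It remains to predict the rescaled residuals
$$y_i=K(p_i-a_i)\in[0,1].$$

Let $\mathcal F_0$ consist of the members of $H_k$ with values in $\{0,1/m,\dots,1\}$. It contains an optimal histogram, because a median is an optimal value for each piece. For $f\in\mathcal F_0$, let $g_f(i)$ be the point of $[0,1]$ nearest to $K(f(i)-a_i)$, and put $\mathcal G=\{g_f:f\in\mathcal F_0\}$. Define
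$$\ell(g)=\sum_{i\in\Sigma}|y_i-g(i)|,\qquad D(g,g')=\sum_{i\in\Sigma}(g(i)-g'(i))^2.$$
Given $T$ uniform samples from $[n]$, let $\hat\ell$ and $\hat D$ be the same sums taken over the samples that lie in $\Sigma$, with multiplicity, and multiplied by $n/T$.

The samples can seriously misjudge which of two candidates is better only if the candidates are far apart in $D$. In that case, $O(K)$ samples from the residual distribution let us blend the two into a predictor that beats their average loss by $\Omega(D)$. This gain pays for the sampling error.

> **Algorithm 1: One-Pass Algorithm**
>
> **Before the pass:** Draw $T=\lceil C_0\,nk\log n/(\epsilon K)\rceil$ independent uniform items of $[n]$, for a large constant $C_0$. (If $T\ge n$ or $K\ge n$, store all counts instead.)
>
> **During the pass:** Count the sampled items exactly. Independently, maintain a Count-Min sketch with $\delta=1/(2K)$, and $1000K$ samplers from Fact 2.2(b) on the domain $[n+1]$.
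>
> **After the pass:**
> 1. Set $a_i=(\hat m_i-\lfloor m/(2K)\rfloor)/m$ if $\hat m_i>m/K$, and $a_i=0$ otherwise.
> 2. Feed the samplers further updates that move $ma_i$ units from each item $i$ to the dummy item $n+1$.
> 3. Draw $Z\sim\mathrm{Poisson}(K)$. Set $B_i=1$ if one of the first $Z$ successful samplers returns $i$, and $B_i=0$ otherwise.
> 4. Find $g,g'\in\mathcal G$ minimizing $\hat\ell(g)+\hat\ell(g')-\lambda\hat D(g,g')$, where $\lambda=1/400$.
> 5. With $\mu_i=(g(i)+g'(i))/2$, $d_i=|g(i)-g'(i)|$ and $\psi(u)=1-e^{-u}$, set
> $$h(i)=\mu_i+\tfrac{d_i}{8}\big(B_i-\psi(\mu_i)\big).$$
> 6. Output $\min\{1,\ a+h/K\}$.

**Theorem 3.1.** *For every $K\ge k$, Algorithm 1 uses*
$$O\Big(K\log^2n\,(\log\log n)^2+\frac{nk}{\epsilon K}\log^2n\Big)$$
*bits. With probability at least $0.9$ it outputs a $(k,\epsilon)$-optimal histogram with $O(K)$ pieces.*

The proof is in Appendix A.

**Lower bound.** The next theorem, proved in Appendix B, shows that this trade-off is optimal.

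**Theorem 3.2.** *There is a constant $\epsilon_0>0$ such that the following holds for $\epsilon\le\epsilon_0$ and $5\le k\le K\le n$. Suppose a one-pass algorithm for insertion-only streams outputs, with probability $2/3$, a $(k,\epsilon)$-optimal histogram with at most $K$ pieces. Then its space satisfies*
$$S=\Omega\Big(\min\Big\{n,\ \sqrt{\tfrac{nk}{\epsilon}}+\tfrac{nk}{\epsilon K}\Big\}\Big).$$

Taking $K=n$ shows that $\Omega(\min\{n,\sqrt{nk/\epsilon}\})$ bits are needed even if the memory may represent an arbitrary function on $[n]$.

**Corollary 3.3.** *Throughout its parameter range, Theorem 3.2 is tight up to $\operatorname{polylog}(n)$ factors.*

*Proof.* If $K=O(k/\epsilon)$ or $n\le k/\epsilon$, store all counts. Otherwise apply Theorem 3.1 with parameter $\lfloor\min\{cK,\sqrt{nk/\epsilon}\}\rfloor$, for a small constant $c$. ∎

## 4 Two-Pass Algorithm

With a second pass, the dependence on $n$ becomes polylogarithmic and no extra pieces are needed. Put $\delta=\epsilon/k$ and $L=\log_2(k/\epsilon)$. We may assume $k/\epsilon^2\le n$, since otherwise all counts can be stored.

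**The tree of cells.** The first pass partitions $[n]$ into $M$ intervals, called *cells*. It gives each cell $C$ a weight $w(C)$, intended as an upper bound on its mass. The second pass computes estimates $\bar N(C)$ of the support sizes. We extend $w$ and $\bar N$ additively to unions of cells.

Build a balanced binary tree whose leaves are the cells in order, and identify each node $J$ with the interval that it covers. Let $J^+$ be the parent of $J$. For a histogram $f$ that is constant on cells, define
$$\mu_J=\min_{i\in J}f(i),\qquad c_J=\mu_J-\mu_{J^+}\ge0,\qquad u_J=w(J^+).$$
At the root we use the conventions $\mu_{J^+}=0$ and $u_J=1$. Put
$$\Delta_{J,i}=|p_i-\mu_J|-|p_i-\mu_{J^+}|,$$
so that $|\Delta_{J,i}|\le c_J$. Telescoping along root-to-leaf paths gives
$$\operatorname{err}(f)=1+\sum_J\sum_{i\in\Sigma\cap J}\Delta_{J,i},\qquad \sum_Jc_JN(J)=\sum_{i\in\Sigma}f(i).\tag{2}$$

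**Candidates.** Let $V$ consist of $0$ and all numbers in $[0,1]$ of the form $j\epsilon/(M\bar N(C))$, where $C$ is a cell with $\bar N(C)>0$ and $j\le 4M/\epsilon$ is a positive integer. Let $\mathcal F$ consist of the members of $H_k$ that are constant on cells and take values in $V$. Call $f\in\mathcal F$ *admissible* if
$$c_J\,\bar N(J)\le 4u_J\quad\text{for every node }J.\tag{3}$$
Let $\kappa$ be the least even integer with $2^\kappa\ge1600\,(M(1+4M^2/\epsilon))^k$, so that $2^\kappa\ge1600|\mathcal F|$. Finally, let $\Lambda=128\kappa/\epsilon^2$ and $\kappa_0=\lceil\log_2(200M)\rceil\le\kappa$.

> **Algorithm 2: Two-Pass Algorithm**
>
> **First pass:**
> 1. Run $t=\lceil 8\delta^{-1}\ln(200/\delta)\rceil$ independent samplers from Fact 2.2(a), and a Count-Min sketch with parameter $\delta$.
> 2. Make each sampled item $i$ a cell of weight $\hat m_i/m+\delta$. Make each maximal interval of unsampled items a cell of weight $\delta$.
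>
> **Second pass:**
> 1. Compute $\bar N(C)$ for each cell, with failure probability $1/(100M)$.
> 2. Independently, choose $\kappa$-wise independent hash values $\eta(J,i)$, uniform on the multiples of $2^{-\lceil\log_2n\rceil}$ in $[0,1)$.
> 3. For each node $J$ and each rate $q\in\{1,\frac12,\dots,2^{-\lceil\log_2n\rceil}\}$, keep a sparse recovery sketch of capacity $b_J=\lceil4\Lambda u_J\rceil+\kappa_0$ for the items $i\in J$ with $\eta(J,i)<q$.
>
> **After the passes:**
> 1. Let $q_J$ be the smallest rate that is at least $\min\{1,\Lambda u_J/\bar N(J)\}$, with $q_J=1$ if $\bar N(J)=0$. Recover the items of $R_J=\{i\in\Sigma\cap J:\eta(J,i)<q_J\}$ and their masses.
> 2. Output an admissible $f\in\mathcal F$ minimizing
> $$\operatorname{est}(f)=1+\sum_J\frac1{q_J}\sum_{i\in R_J}\Delta_{J,i}.$$

**Theorem 4.1.** *There is a two-pass strict turnstile algorithm that uses $O(k\epsilon^{-2}\log^3(k/\epsilon)\log^2n)$ bits and, with probability at least $0.9$, outputs $f\in H_k$ with $\operatorname{err}(f)\le\mathrm{opt}_k+\epsilon$.*

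The algorithm allocates samples according to mass. This is insufficient for estimating the error of an arbitrary histogram, because an interval of tiny mass may contain many support items and contribute a large error. However, an optimal histogram cannot rise far above its own local minimum on many items of small mass, since flattening it there would reduce the error without adding a piece. Hence it satisfies (3), and under (3) no sample has much influence on the estimate.

**Lemma 4.2.** *We have $M=O(kL/\epsilon)$ and $\kappa=O(kL)$. With probability $0.98$, every cell with more than one item has mass at most $\delta$, every cell satisfies $w(C)\ge P(C)$, and $\sum_Ju_J=O(L^2)$.*

*Proof.* The first claims follow from $M\le 2t+1$.

Lay out the items along $[0,1]$ as consecutive segments of lengths $p_i$. For each grid segment $(j\delta/2,(j+1)\delta/2)\subseteq[0,1]$, consider the set of support items that meet it. There are at most $2/\delta$ such sets, each has mass at least $\delta/2$, and every interval of mass at least $\delta$ contains one of them. The samplers miss a given set with probability at most $e^{-t\delta/8}\le\delta/200$. So with probability $0.99$, all unsampled intervals have mass below $\delta$.

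If Count-Min also succeeds, then $P(C)\le w(C)\le P(C)+2\delta$ for every cell. The total weight is then at most $1+2M\delta=O(L)$. The tree has $O(L)$ levels, and on each level below the root the $u_J$ sum to at most twice the total weight. ∎

From now on, condition on the event of Lemma 4.2 and on values $\bar N(C)\in[N(C),2N(C)]$ for all cells. Only the hash values remain random.

**Lemma 4.3** (flattening). *Let $f\in H_k$, let $I$ be an interval, and let $\mu=\min_If$. Obtain $f^I$ from $f$ by setting it to $\mu$ on $I$. Then $f^I\in H_k$ and*
$$\operatorname{err}(f^I)\le \operatorname{err}(f)+2P(I)-\sum_{i\in\Sigma\cap I}(f(i)-\mu).$$

*Proof.* Extend a piece that attains the minimum so that it covers $I$. Every other piece stays the same, shrinks to an interval, or disappears. Thus $f^I\in H_k$. For the inequality, use $|p_i-\mu|\le p_i+\mu$ and $|p_i-f(i)|\ge f(i)-p_i$ on $\Sigma\cap I$. ∎

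**Lemma 4.4.** *Let $f^\circ$ minimize $\operatorname{err}$ over $\mathcal F$. Then $\operatorname{err}(f^\circ)\le\mathrm{opt}_k+3\epsilon$, and $f^\circ$ is admissible.*

*Proof.* An optimal member of $H_k$ is nonconstant on at most $k-1$ cells, each of mass at most $\delta$. Flattening it on these cells costs at most $2k\delta=2\epsilon$. So a best $f\in H_k$ that is constant on cells has error at most $\mathrm{opt}_k+2\epsilon$. Its error is also at most $1$, so $\sum_{i\in\Sigma}f(i)\le2$ by (1).

Consider a piece of $f$ with value $\gamma$, and let $C$ be its cell with the largest $\bar N(C)$. If $\bar N(C)=0$, replace $\gamma$ by $0$ at no cost. Otherwise $\gamma\bar N(C)\le4$, so rounding $\gamma$ down to a multiple of $\epsilon/(M\bar N(C))$ gives a value in $V$. This changes the error by at most $\epsilon/M$ on each cell of the piece. Rounding all pieces proves the first claim.

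For admissibility, note that $\mathcal F$ is closed under flattening on a node. If $J$ is not the root, Lemma 4.3 with $I=J^+$ and the optimality of $f^\circ$ give
$$c_JN(J)\le\sum_{i\in\Sigma\cap J^+}(f^\circ(i)-\mu_{J^+})\le 2P(J^+)\le2u_J.$$
At the root, (1) gives $c_JN(J)\le 1+\operatorname{err}(f^\circ)\le 2=2u_J$. Since $\bar N(J)\le2N(J)$, condition (3) follows. ∎

**Lemma 4.5.** *With probability $0.98$, every $R_J$ is recovered, and every admissible $f$ satisfies*
$$|\operatorname{est}(f)-\operatorname{err}(f)|\le\epsilon\,(1+\operatorname{err}(f)).$$

*Proof.* Since $u_J\ge\delta$ and $\kappa\ge k$, we have $\Lambda u_J\ge1$. The choice of $q_J$ therefore gives $\mathbb E|R_J|\le\max\{1,2\Lambda u_J\}=2\Lambda u_J$. Markov's inequality for $\binom{|R_J|}{\kappa_0}$ yields
$$\Pr[|R_J|\ge b_J]\le\Big(\frac{\mathbb E|R_J|}{b_J-\kappa_0}\Big)^{\kappa_0}\le2^{-\kappa_0}.$$
There are fewer than $2M$ nodes, so all recoveries succeed with probability $0.99$.

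Fix an admissible $f$, and let $G=1+\operatorname{err}(f)$. Nodes with $q_J=1$ contribute their exact terms in (2). For every other node, (3) gives
$$\frac{|\Delta_{J,i}|}{q_J}\le\frac{c_J\bar N(J)}{\Lambda u_J}\le\frac4\Lambda.$$
Consequently
$$X=\frac\Lambda4\sum_{J:\,q_J<1}\ \sum_{i\in R_J}\frac{\max\{\Delta_{J,i},0\}}{q_J}$$
is a sum of $\kappa$-wise independent variables in $[0,1]$. By (1) and (2), $\mathbb EX\le\Lambda G/4$. For $A=\epsilon\Lambda G/8$,
$$\frac{\kappa\,\mathbb EX+\kappa^2}{A^2}\le\frac{16\kappa}{\epsilon^2\Lambda}+\frac{64\kappa^2}{\epsilon^2\Lambda^2}\le\frac14.$$
By Fact 2.4, the sum of the positive terms of the estimator is within $4A/\Lambda=\epsilon G/2$ of its mean, except with probability $8\cdot2^{-\kappa}$. The same argument applies to the negative terms. The estimator is unbiased by (2), and a union bound gives failure probability at most $16\cdot 2^{-\kappa}|\mathcal F|\le0.01$. ∎

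*Proof of Theorem 4.1.* All the events above hold together with probability at least $0.95$. The output $\hat f$ then satisfies
$$(1-\epsilon)\operatorname{err}(\hat f)-\epsilon\le \operatorname{est}(\hat f)\le \operatorname{est}(f^\circ)\le(1+\epsilon)\operatorname{err}(f^\circ)+\epsilon.$$
Since $\operatorname{err}(f^\circ)\le1$ and $\epsilon\le1/2$, it follows that
$$\operatorname{err}(\hat f)\le \operatorname{err}(f^\circ)+8\epsilon\le\mathrm{opt}_k+11\epsilon.$$
Running the algorithm with $\epsilon/11$ gives the stated guarantee.

We now bound the space. The first pass and the support estimates take $O(ML\log^2n)$ bits, and the hash function takes $O(\kappa\log n)$ bits. By Lemma 4.2,
$$\sum_Jb_J=O(\Lambda L^2+ML)=O(kL^3/\epsilon^2).$$
The algorithm aborts if a failure in the first pass makes this sum larger. There are $O(\log n)$ rates, and each unit of capacity costs $O(\log n)$ bits. The total is $O(k\epsilon^{-2}L^3\log^2n)$. ∎

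*Remark.* The term of a node $J$ in $\operatorname{est}$, and its constraint (3), depend only on $\mu_J$ and $\mu_{J^+}$. The last step can therefore be done with $\operatorname{poly}(k/\epsilon)$ arithmetic operations by dynamic programming on the tree. A state records the minimum value, first value, last value and number of pieces within a node.

**Lower bound.** Further passes cannot improve Theorem 4.1 by more than logarithmic factors. The proof is in Appendix C.

**Theorem 4.6.** *There is a constant $\epsilon_0>0$ such that the following holds for $\epsilon\le\epsilon_0$ and $1\le k\le K\le n$. Suppose an $r$-pass algorithm for insertion-only streams uses $S$ bits and outputs, with probability $2/3$, a $(k,\epsilon)$-optimal histogram with at most $K$ pieces. Then*

*(a) $rS=\Omega(\min\{k/\epsilon^2,\ nk/K\})$, and*

*(b) $rS+K=\Omega(\min\{k/\epsilon^2,\ k^{1/3}n^{2/3}\})$.*

For $K=O(k)$, part (a) is matched by the better of Theorem 4.1 and storing all counts. When output pieces are charged to the space, part (b) gives $\Omega(k/\epsilon^2)$ for $n\ge k/\epsilon^3$. This range is sharp up to logarithmic factors, because below it the one-pass bound $\sqrt{nk/\epsilon}$ is smaller than $k/\epsilon^2$.

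## A Proof of one-pass algorithm

Assume $T,K<n$, and condition on a successful Count-Min sketch. If $\hat m_i>m/K$, then $p_i>1/(2K)$ and $a_i\le p_i\le a_i+1/(2K)$. Otherwise $a_i=0$ and $p_i\le1/K$. Hence $a$ has at most $2K$ nonzero entries, and all $y_i$ lie in $[0,1]$.

After step 2, item $i\le n$ holds a fraction $y_i/K$ of the count seen by the samplers. The added updates are independent of the samplers' randomness. With probability $0.98$, we have $Z\le100K$ and at least $100K$ samplers succeed. The additive errors in Fact 2.2(b) contribute at most $0.01$ in total variation. By Poissonization, at a cost of $0.03$ in failure probability we may therefore treat the $B_i$ as independent bits with
$$\mathbb EB_i=\psi(y_i).$$
They are also independent of the pair chosen in step 4.

**Lemma A.1** (blending). *Fix $g,g':[n]\to[0,1]$. With probability $0.99$, the function $h$ of step 5 satisfies*
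$$\ell(h)\le\frac{\ell(g)+\ell(g')}2-\frac{D(g,g')}{200}+50.$$

*Proof.* Fix $i\in\Sigma$. The average of the two losses at $i$ is $\bar\ell_i=\max\{|y_i-\mu_i|,d_i/2\}$. We always have $|h(i)-\mu_i|\le d_i/8$, so in particular $h(i)\in[0,1]$.

If $|y_i-\mu_i|<d_i/4$, then
$$|y_i-h(i)|\le 3d_i/8=\bar\ell_i-d_i/8\le\bar\ell_i-d_i^2/8.$$
Otherwise, moving from $\mu_i$ to $h(i)$ does not cross $y_i$. Since $\psi'\ge1/e$ on $[0,1]$,
$$\mathbb E|y_i-h(i)|=|y_i-\mu_i|-\frac{d_i}8|\psi(y_i)-\psi(\mu_i)|\le\bar\ell_i-\frac{d_i^2}{32e}.$$

Write $D=D(g,g')$. Summing over $\Sigma$ gives $\mathbb E\ell(h)\le(\ell(g)+\ell(g'))/2-D/100$. Changing $B_i$ changes the $i$th loss by at most $d_i/8$, so $\operatorname{Var}\ell(h)\le D/256$. By Chebyshev's inequality, with probability $0.99$ the deviation from the mean is at most $\sqrt D\le D/200+50$. ∎

**Lemma A.2** (choosing the pair). *Let $\Gamma=(n/T)\ln(400|\mathcal F_0|^2)$. With probability $0.99$, the pair of step 4 satisfies*
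$$\frac{\ell(g)+\ell(g')}2\le K\,\mathrm{opt}_k+\frac{D(g,g')}{200}+O(\Gamma).$$

*Proof.* Fix $v,v'\in\mathcal G$. Each of $\hat\ell(v)-\hat\ell(v')$ and $\hat D(v,v')$ is a sum of independent terms of absolute value at most $n/T$, with total variance at most $(n/T)D(v,v')$. By Bernstein's inequality and a union bound, with probability $0.99$ both are within $O(\sqrt{\Gamma D(v,v')}+\Gamma)$ of their means, for all pairs at once. Since $\lambda$ is a constant, the AM–GM inequality gives
$$\tfrac12D(v,v')-O(\Gamma)\le\hat D(v,v')\le2D(v,v')+O(\Gamma),\tag{4}$$
$$\ell(v)-\ell(v')\le\hat\ell(v)-\hat\ell(v')+\lambda\hat D(v,v')+O(\Gamma).\tag{5}$$

Let $g^*=g_{f^*}$ for an optimal $f^*\in\mathcal F_0$. Projecting onto $[0,1]$ does not increase the distance to $y_i$, so $\ell(g^*)\le K\,\mathrm{opt}_k$. Comparing the chosen pair with $(g^*,g')$ and with $(g,g^*)$ gives
$$\hat\ell(g)-\hat\ell(g^*)+\lambda\hat D(g',g^*)\le\lambda\hat D(g,g'),$$
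$$\hat\ell(g')-\hat\ell(g^*)+\lambda\hat D(g,g^*)\le\lambda\hat D(g,g').$$
Add these inequalities, and apply (5) on the left and (4) on the right. This yields
$$\ell(g)+\ell(g')-2\ell(g^*)\le4\lambda D(g,g')+O(\Gamma).$$
Dividing by two and substituting $\lambda=1/400$ proves the lemma. ∎

*Proof of Theorem 3.1.* The failure probabilities sum to less than $0.1$. When the two lemmas are combined, the $D$ terms cancel. Since $\Gamma\ge1$ and $\ln|\mathcal F_0|=O(k\log n)$, the output has error at most
$$\frac{\ell(h)}K\le\mathrm{opt}_k+O\Big(\frac{nk\log n}{TK}\Big)\le\mathrm{opt}_k+\frac\epsilon2$$
for large $C_0$. As $T,K<n$ implies $\epsilon\ge1/n$, the remaining $\epsilon/2$ covers rounding the output values to $O(\log n)$ bits.

Write $g=g_f$ and $g'=g_{f'}$. Only $O(K)$ items have $a_i\ne0$ or $B_i=1$. At every other item, the output is a fixed function of $(f(i),f'(i))$. Hence the output has $O(K+k)=O(K)$ pieces. The space bound follows from Facts 2.1 and 2.2(b), together with $O(T\log n)$ bits for the uniform samples. ∎

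## B Proof of one-pass lower bound

Both lower bounds use streams of the following form, with $\epsilon\ge1/n$. A nonempty set $E$ of *elephants* receives $H=\lceil8n/\epsilon\rceil$ insertions per item. There are at most $2n$ further insertions, some of which may fall on elephants. The support items outside $E$ are *mice*. For $\phi:[n]\to[0,1]$, put
$$\operatorname{cost}(\phi)=\sum_{i\in E}(1-\phi(i))+\sum_{i\in\Sigma\setminus E}\phi(i).$$

**Lemma B.1.** *Let $f$ be $(k,\epsilon)$-optimal for such a stream, and let $\phi=\min\{1,|E|f\}$. Then $\operatorname{cost}(\phi)\le\operatorname{cost}(\phi^*)+2\epsilon|E|$ for every $\phi^*\in H_k$.*

*Proof.* Let $U$ be the uniform distribution on $E$. Then $\|P-U\|_1\le4n/H\le\epsilon/2$, and so
$$\frac{\operatorname{cost}(\phi)}{|E|}\le\operatorname{err}(f)+\frac\epsilon2\le\operatorname{err}\Big(\frac{\phi^*}{|E|}\Big)+\frac{3\epsilon}2\le\frac{\operatorname{cost}(\phi^*)}{|E|}+2\epsilon.\qquad∎$$

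*Proof of Theorem 3.2.* Take $\epsilon_0=10^{-5}$ and assume that $n$ is large. Decreasing $k$ or increasing $\epsilon$ only makes the problem easier. At the cost of a constant factor in the claimed bound, we may therefore assume $k/n\le\epsilon\le\epsilon_0$. Put
$$W=\min\{S,K\}+5,\qquad g=\Big\lfloor\frac{k-1}4\Big\rfloor,\qquad B=2\Big\lfloor\frac1{400\epsilon}\Big\rfloor\ge256,$$
$$s=\Big\lceil\frac{128W}{gB}\Big\rceil,\qquad R=\Big\lfloor\frac n{100gBs}\Big\rfloor.$$
We have $100gBs\le n/8+12800W$. If $R=0$, this already gives $S=\Omega(n)$, so assume $R\ge1$.

**The reduction.** Divide an initial part of the domain into $g$ *groups*, each consisting of $R$ *runs*. A run consists of $B$ *blocks*, a block of $s$ *slots*, and a slot of $100$ items. All of these are intervals. In every run, public randomness marks a uniformly random set of $B/2-1$ blocks. The other blocks are *free*.

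**Alice's reduction.** Alice holds an independent uniform bit $x_b$ for every free block $b$. Put $x_b=0$ for marked blocks. She inserts one copy of each item in every block with $x_b=1$, and sends the memory state $\Pi$ to Bob.

**Bob's reduction.** In each group $j$, Bob holds an independent uniformly random free block $b_j$, and he wants to learn $x_{b_j}$. Let $O_j$ consist of $b_j$ and the marked blocks of its run. Call these $B/2$ blocks *open*. Bob makes one uniformly random item in each slot of each open block an elephant. In the other blocks of that run, he makes every item an elephant. Both players insert their items in increasing order.

Bob computes $\phi$ from the output as in Lemma B.1. He calls a block *low* if the average of $\phi$ on it is at most $1/2$. He guesses $x_{b_j}=1$ exactly when $b_j$ is low and the total number of low open blocks, over all groups, is at most $gB/16$.

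**A correct output has small cost.** In the run of $b_j$, only the block $b_j$ can contain mice, since Alice's other items in that run became elephants. Let $\phi^*$ be the indicator of Bob's $g$ runs with the blocks $b_j$ removed. It has at most $4g+1\le k$ pieces, and its cost is $gs$. Moreover, $2\epsilon|E|\le200\epsilon gBs\le gs$. So whenever the algorithm succeeds, Lemma B.1 gives
$$\operatorname{cost}(\phi)\le2gs.\tag{6}$$

**Few open blocks are low.** Let $X(\phi)$ be the sum of $1-\phi$ over the elephants in open blocks. Let $Y(\phi)$ be the sum, over all slots of open blocks, of the average of $1-\phi$ on the slot.

If $\phi$ has at most $K$ pieces, it is constant on all but at most $K$ slots, so $Y\le X+K$.

For a second bound, fix everything except the positions of the elephants within their slots. At most $2^S$ functions $\phi$ are then possible. For each of them, the inequality $e^{-z}\le1-z/2$ on $[0,1]$ gives $\mathbb Ee^{-X}\le e^{-Y/2}$. By Markov's inequality and a union bound, with probability $0.99$ all of them satisfy $Y/2\le X+S+5$.

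Call an execution *good* if this last event holds and the algorithm succeeds. In a good execution, the two bounds and (6) give $Y\le2X+2W\le4gs+2W$. Each low open block contributes at least $s/2$ to $Y$. Hence the number of low open blocks is at most
$$8g+4W/s\le gB/16.$$

**Case $x_{b_j}=1$.** If $b_j$ is not low, its mice cost at least $50s-s=49s$. By (6), in a good execution Bob misses at most $2g/49$ of his bits that equal one. The algorithm succeeds with probability $2/3$ on each input. So the expected number of ones that Bob guesses correctly is at least
$$\frac23\cdot\frac g2-\frac g{100}-\frac{2g}{49}\ge0.28g.$$

**Case $x_{b_j}=0$.** Condition on $x$, the sets $O_1,\dots,O_g$, the elephants and the algorithm's random string, but not on the marking. This fixes the stream and $\phi$. The event $x_{b_j}=0$ says exactly that $x$ vanishes on $O_j$, and in that case $b_j$ is uniform on $O_j$ by symmetry. Bob guesses a one only when at most $gB/16$ open blocks are low. So the expected number of zeros that he guesses incorrectly is at most $(gB/16)/(B/2)=g/8$.

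**Conclusion.** For a uniformly random $j$, Bob is correct with probability at least $1/2+0.28-1/8>0.65$. Given the marking, $b_j$ is uniform over the $F\ge gRB/2$ free blocks, and all of Bob's choices are independent of $x$.

Conditioned on the marking and the random string, Alice's free bits are independent, so $\sum_{b\text{ free}}I(x_b;\Pi)\le S$. Fano's inequality and the concavity of the binary entropy $h_2$ now give
$$S\ge(1-h_2(0.65))F=\Omega(n/s).$$
Since $s=O(1+\epsilon W/k)$, we obtain $S=\Omega(\min\{n,nk/(\epsilon W)\})$. Using $W=O(K)$ gives the term $nk/(\epsilon K)$, and using $W=O(S)$ gives the term $\sqrt{nk/\epsilon}$. ∎

## C Proof of multi-pass lower bound

We use the following two inequalities.

**Fact C.1** ([HLPS19]). *Let $(X_i,Y_i)$ be i.i.d. pairs of uniform signs with $\mathbb EX_iY_i=\rho$. Let $\Pi$ be the transcript of a private-coin interactive protocol on inputs $X,Y$, and let $P^\rho_\Pi$ be its law. With mutual information measured under correlation $\rho$,*
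$$\mathrm{KL}(P_\Pi^\rho\,\|\,P_\Pi^0)\le\rho^2I(\Pi;X,Y),\qquad I(X;Y)-I(X;Y\mid\Pi)\le\rho^2I(\Pi;X,Y).$$

By the chain rule, the left side of the second inequality equals $I(\Pi;X,Y)-I(\Pi;X\mid Y)-I(\Pi;Y\mid X)$. For $|\rho|\le1/2$, the two inequalities therefore imply
$$\mathrm{KL}(P_\Pi^\rho\,\|\,P_\Pi^0)\le2\rho^2\big(I(\Pi;X\mid Y)+I(\Pi;Y\mid X)\big).\tag{7}$$

*Proof of Theorem 4.6.* First, $S=\Omega(k)$ holds for every $K$. To see this, give the first $k$ items counts in $\{1,2\}$, with exactly $\lfloor k/2\rfloor$ twos. Then $\mathrm{opt}_k=0$, and a correct output determines all but $4\epsilon k$ of these counts. The bound follows by counting memory states.

This proves (a) when $K=\Omega(n)$, in which case (b) is trivial. We may thus assume $K\le cn$ for a small constant $c$. We may also assume $\epsilon\ge1/n$, since smaller $\epsilon$ does not change the claimed bounds.

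Let $A$ be a large constant, and set
$$\rho=A\max\{\epsilon,\sqrt{K/n}\}\ \text{ for (a)},\qquad \rho=A\max\{\epsilon,(k/n)^{1/3}\}\ \text{ for (b)}.$$
Choose $c$ and $\epsilon_0$ small enough that $\rho\le1/2$. Put $\tau=2rS$. Suppose that $\tau\le10^{-5}k/\rho^2$, and in case (b) suppose also that $K\le10^{-5}k/\rho^2$. It suffices to derive a contradiction.

**The reduction.** Use $M=k\lfloor n/(7k)\rfloor\ge n/14$ consecutive gadgets of seven items each, divided into $k$ equal consecutive groups. Each group $j$ has an independent uniform sign $\theta_j$. Write $\sigma_i$ for the sign of the group containing gadget $i$. Given $\theta$, Alice and Bob receive independent pairs $(x_i,y_i)$ of uniform signs with correlation $\rho\sigma_i$. Put $z_i=x_iy_i$ and $\xi_i=z_i-\rho\sigma_i$.

A gadget consists of three elephants and two pairs of other items. Alice inserts the elephants. She also inserts the first pair if $x_i=1$, and the second pair otherwise. Bob inserts a pair by the same rule, using $y_i$. The gadget then has $3-z_i$ mice.

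The players simulate the algorithm with a transcript $\Pi$ of $\tau$ bits that includes the final memory state. Fix the random string so that the success probability on this input distribution is at least $2/3$.

Take $\phi$ as in Lemma B.1. Let $\phi_i$ be its value at the first item of gadget $i$, and put $v_i=2\phi_i-1$. The vector $v\in[-1,1]^M$ is a function of $\Pi$. A gadget on which $\phi$ is constant costs $3-z_i\phi_i$. Hence, on success,
$$\operatorname{cost}(\phi)\ge3M-\sum_iz_i\phi_i-4K.$$
Apply Lemma B.1 to the $k$-piece function $\phi^*$ that equals $(1+\theta_j)/2$ on group $j$. Since $|E|=3M$, this gives $\sum_iz_i(\sigma_i-v_i)\le8K+12\epsilon M$. With $Q=\frac1M\sum_i(1-\sigma_iv_i)\in[0,2]$, success therefore implies
$$\rho MQ\le8K+12\epsilon M+\Big|\sum_i\xi_i\sigma_i\Big|+\Big|\sum_i\xi_iv_i\Big|.\tag{8}$$

**The transcript reveals little about $\theta$.** Let $X_j,Y_j$ be the inputs in group $j$, and put $V_j=(\theta_{-j},X_{<j},Y_{>j})$. This variable is independent of $(\theta_j,X_j,Y_j)$. Given $V_j$, Alice can sample $X_{>j}$ privately, and Bob can sample $Y_{<j}$ privately. The result is a private-coin protocol on $(X_j,Y_j)$ that does not depend on $\theta_j$.

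Mutual information is at most the average divergence of the conditional laws from any fixed law. So (7) gives
$$I(\theta_j;\Pi)\le I(\theta_j;\Pi\mid V_j)\le2\rho^2\big(I(\Pi;X_j\mid\theta,X_{<j},Y_{\ge j})+I(\Pi;Y_j\mid\theta,X_{\le j},Y_{>j})\big).$$
In the first term, $Y_{<j}$ is conditionally independent of $X_j$, so adding it to the conditioning cannot decrease the information. By the chain rule, the first terms then sum to at most $I(\Pi;X\mid\theta,Y)\le\tau$. The second terms are symmetric. Thus $\sum_jI(\theta_j;\Pi)\le4\rho^2\tau$.

By Pinsker's and Jensen's inequalities,
$$\frac1M\,\mathbb E\sum_i\sigma_iv_i\le\frac1k\sum_j\mathbb E\big|\mathbb E[\theta_j\mid\Pi]\big|\le\sqrt{8\rho^2\tau/k}\le0.01.$$
Markov's inequality for $2-Q$ now yields
$$\Pr[Q\le1/4]\le1.01/1.75<0.58.\tag{9}$$

It remains to bound the right side of (8). Given $\theta$, the $\xi_i$ are independent and centered, with $|\xi_i|\le2$ and variance at most one. In particular, $|\sum_i\xi_i\sigma_i|\le10\sqrt M$ with probability $0.99$. We treat the last term of (8) separately in the two cases.

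**Case (a).** Choose $h$ with $M/K\le2^h<2M/K$. Split each piece of a $K$-piece vector in $[-1,1]^M$ into maximal dyadic intervals of length at most $2^h$. Altogether this uses at most $2K$ intervals of each length.

Write $\xi(J)=\sum_{i\in J}\xi_i$, so that $\mathbb E\,\xi(J)^4=O(|J|^2)$. By Hölder's and Jensen's inequalities,
$$\mathbb E\sup_{v\text{ with}\le K\text{ pieces}}\Big|\sum_i\xi_iv_i\Big|\le\sum_{l=0}^h(2K)^{3/4}\Big(\sum_{J\text{ dyadic},\,|J|=2^l}\mathbb E\,\xi(J)^4\Big)^{1/4}.$$
The $l$th term is $O(K^{3/4}(M2^l)^{1/4})$, so the sum is $O(\sqrt{KM})$. Outside an event of probability $0.02$, the right side of (8) in a successful execution is therefore
$$O(\epsilon M+\sqrt{KM})=O(\rho M/A).$$

**Case (b).** Generate the inputs using independent bits $\beta_i$ of mean $\rho$. If $\beta_i=1$, let $x_i$ be uniform and put $y_i=\sigma_ix_i$. Otherwise let $x_i,y_i$ be independent and uniform. Then
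$$\sum_i\xi_iv_i=\sum_iv_i\sigma_i(\beta_i-\rho)+\sum_{i:\,\beta_i=0}v_ix_iy_i.$$
By Bernstein's inequality and a union bound over the at most $2^\tau$ possible vectors $v$, the first sum is $O(\sqrt{\rho M\tau}+\tau)$ in absolute value with probability $0.99$.

For the second sum, condition on $\theta$, $\beta$, and the inputs with $\beta_i=1$. The remaining inputs are independent and uniform. The protocol partitions them into at most $2^\tau$ rectangles $\mathcal A\times\mathcal B$, and $v$ is fixed on each. Rectangles of measure below $2^{-\tau-10}$ have total measure below $0.001$.

On every other rectangle we use the level-two inequality [OD14, §9.5]. It states that if $x$ is uniform on a subset of the sign cube of density at least $2^{-t}$, with $t\ge1$, then $\sum_{i\ne i'}(\mathbb Ex_ix_{i'})^2=O(t^2)$. Together with Cauchy–Schwarz, and with all indices restricted to $\beta_i=0$, it gives
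$$\mathbb E_{\mathcal A\times\mathcal B}\Big(\sum_iv_ix_iy_i\Big)^2\le M+\sum_{i\ne i'}\big|\mathbb E_{\mathcal A}[x_ix_{i'}]\,\mathbb E_{\mathcal B}[y_iy_{i'}]\big|\le M+O(\tau^2).$$
So the second sum is $O(\sqrt M+\tau)$ in absolute value with probability $0.98$.

The choice of $\rho$ gives $k/\rho^2\le\rho n/A^3$, and hence $K,\tau=O(\rho M/A^3)$. It also gives $\rho^2M\ge A^3/14$. Outside an event of probability $0.04$, the right side of (8) is therefore
$$O\big(K+\epsilon M+\sqrt M+\sqrt{\rho M\tau}+\tau\big)=O(\rho M/A).$$

**Conclusion.** Take $A$ large enough. In both cases, outside an event of probability $0.04$, success implies $Q\le1/4$. By (9), the success probability is at most $0.58+0.04<2/3$, a contradiction. ∎
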